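\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{{\mathbf{Z}}}
\def\O{{\mathcal{O}}}
\def\hh{{\hat{h}}}
\def\eps{{\varepsilon}}
\def\phi{{\varphi}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Smyth's theorem for the Carlitz module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denis has conjectured that the canonical height of a non-torsion point of degree $D$ on a Drinfeld module is at least a constant times $1/D$. We prove this for the non-reciprocal points of the Carlitz module, and in particular in every degree not divisible by $q-1$. The optimal constant is $1/q$. It is isolated, and it is attained exactly at the division points of $1$.

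We also prove the conjecture for inseparable points of the Carlitz module, and for non-reciprocal points of certain Drinfeld modules of arbitrary rank. The general reciprocal case remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Notation}

Throughout, $k$ is a finite field, $q$ its cardinality and $p$ its characteristic. We put $A=k[t]$, $F=k(t)$ and $F_\infty=k((1/t))$, and fix algebraic closures $\bar F\subset\bar F_\infty$. The absolute value on $\bar F_\infty$ satisfies $|t|=q$. Logarithms are to the base $q$. We write $u^+=\max(u,0)$ for real $u$, and $\log^+z=(\log z)^+$.

The Weil height on $\bar F$ is $h(x)=\sum_v\log^+|x|_v$. Here $v$ runs over the places of a finite extension $L/F$ containing $x$, the absolute value $|\cdot|_v$ extends the normalized one on $F$, and the term at $v$ is counted with weight $[L_v:F_v]/[L:F]$. All sums over places carry these weights.

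\subsection{Denis's conjecture}

Let $K\subset\bar F$ be a finite extension of $F$. A Drinfeld module $\phi$ of rank $r$ over $K$ is the action $a\mapsto\phi_a$ of $A$ on the additive group determined by a polynomial
\[
	\phi_t=tX+g_1X^q+\cdots+g_rX^{q^r}\in K[X],\qquad g_r\neq0.
\]
Denis \cite{Denis92} attached to it the canonical height
\[
	\hh_\phi(x)=\lim_{n\to\infty}q^{-rn}h(\phi_{t^n}(x)).
\]
It satisfies $\hh_\phi(\phi_a(x))=|a|^r\hh_\phi(x)$, and its zeros are the torsion points. In the same paper he proposed an analogue of Lehmer's problem.

\begin{conjecture}[Denis]
There is a $c>0$ such that $\hh_\phi(x)\geq c/[K(x):K]$ for all non-torsion $x\in\bar F$.
\end{conjecture}

The basic case is the Carlitz module $C$ over $F$, given by $C_t=tX+X^q$. We write $\hh$ for its canonical height. In this case Denis obtained a bound of the shape of Dobrowolski's \cite{Dobrowolski79}, which misses the conjecture by a factor $(\log D/\log\log D)^3$ in degree $D$.

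Demangos \cite{Demangos18} proved bounds of Dobrowolski type for modules with a positive density of supersingular primes, allowing inseparable points. Bosser and Galateau \cite{Bosser19} improved the estimates for modules with complex multiplication and gave a polynomial bound in general. They also proved the conjecture for purely inseparable points, on modules with a supersingular prime. Ghioca \cite{Ghioca07} obtained inequalities of Lehmer type by local methods. Bounds independent of the degree are known on abelian extensions \cite{David08} and on certain related fields \cite{Bauchere15}.

\subsection{Non-reciprocal points}

Smyth \cite{Smyth71} solved Lehmer's problem for the algebraic numbers $x$ that are not conjugate to $1/x$. He showed that their smallest Mahler measure is that of $X^3-X-1$. For the Carlitz module, the role of the automorphisms $x\mapsto x^{\pm1}$ is played by $k^\times$.

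\begin{definition}
An element $x\in\bar F^\times$ is \emph{reciprocal} if $\zeta x$ is conjugate to $x$ over $F$ for every $\zeta\in k^\times$. Equivalently, its minimal polynomial lies in $F[X^{q-1}]$.
\end{definition}

Put $c_3=7/20$ and $c_5=1/4$, and for all other $q>2$ put
\[
	c_q=\frac{2q(q-2)}{(q+2)(q-1)^2}.
\]
In every case $c_q>1/q$.

\begin{theorem}\label{thm1}
Assume $q>2$, and let $x\in\bar F^\times$ be non-reciprocal of degree $D$ over $F$.
\begin{enumerate}
\item If $C_a(x)=1$ for some $a\in A$, then $D=|a|$ and $D\hh(x)=1/q$.
\item Otherwise $D\hh(x)\geq c_q$.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{sec1}. Since the degree of a reciprocal element is a multiple of $q-1$, we obtain:

\begin{corollary}
If $D$ is not divisible by $q-1$, then every $x\in\bar F^\times$ of degree $D$ satisfies $\hh(x)\geq1/(qD)$.\qed
\end{corollary}

\subsection{Inseparable points and constant field extensions}

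Let $F'\subset\bar F$ be the perfect closure of $\bar k(t)$. The degree $[F'(x):F']$ divides $[F(x):F]$. It is a proper divisor exactly when $F(x)/F$ is inseparable or $F(x)$ has constant field larger than $k$. For such points more than the conjecture is true, whether or not they are reciprocal.

\begin{theorem}\label{thm2}
Let $q$ be arbitrary and $x\in\bar F$. If $D_0=[F'(x):F']$ is smaller than $[F(x):F]$, then
\[
	\hh(x)\geq\frac{1}{(q+1)D_0}.
\]
\end{theorem}

This is shown in \S\ref{sec2}. As $2/(q+1)>1/q$, the two theorems combine to give:

\begin{corollary}\label{cor2}
If $x\in\bar F^\times$ has degree $D$ and $\hh(x)<1/(qD)$, then its minimal polynomial is separable, is irreducible over $\bar k(t)$, and lies in $F[X^{q-1}]$.\qed
\end{corollary}

\subsection{Higher rank}

Let $\phi$ be a Drinfeld module over $K$. The next definition singles out the scalars that behave like complex conjugation on roots of unity.

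\begin{definition}
An element $\zeta\in k^\times$ is a \emph{conjugation} of $\phi$ if for every place $v$ of $\bar F$ above $\infty$ there is a $\sigma\in\Aut(\bar F/K)$ that fixes $v$ and satisfies $\sigma(w)=\zeta w$ for all torsion points $w$ of $\phi$.
\end{definition}

\begin{theorem}\label{thm3}
Assume that $\phi$ has potentially good reduction at all finite places, and let $\zeta$ be a conjugation of $\phi$. Then there is a $c>0$ such that
\[
	\hh_\phi(x)\geq\frac{c}{[K(x):K]}
\]
for every $x\in\bar F$ that is not conjugate to $\zeta x$ over $K$.
\end{theorem}

No assumption on endomorphisms or supersingular primes is made. There are examples in every rank:

\begin{corollary}\label{cor3}
Let $\phi_t=tX+g_1X^q+\cdots+g_{r-1}X^{q^{r-1}}+X^{q^r}$ with all $g_i\in k$. Then Denis's conjecture for $\phi$ over $F$ holds for all non-reciprocal points, and hence in all degrees not divisible by $q-1$.
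\end{corollary}

Both statements are proved in \S\ref{sec3}.

\subsection{Remarks}

\begin{remark}
We do not prove the conjecture in full, even for the Carlitz module. It stays open for the points whose minimal polynomial is as in Corollary \ref{cor2}. For $q=2$ every non-zero point is reciprocal, and only Theorem \ref{thm2} has content.
\end{remark}

\begin{remark}
The constant $c_q$ is asymptotically optimal. Indeed $qc_q\to2$ as $q\to\infty$. On the other hand, for $q>2$ an element of degree two over $k$ with non-zero trace is non-reciprocal and has $D\hh(x)=2/q$, by Proposition \ref{propmahler}.
\end{remark}

\begin{remark}
Let $q>2$, $b\in F^\times$ and $a\in A\setminus\{0\}$. The roots of $C_a(X)-b$ are non-reciprocal, and their heights add up to $\hh(b)$. So this polynomial has at most $q\hh(b)$ irreducible factors over $F$, whatever $a$ is.
\end{remark}

\begin{remark}
Several ingredients have classical sources. Proposition \ref{propmahler} is an instance of the dynamical Mahler formula \cite{Pineiro05}, of which we give a direct proof. Proposition \ref{propcong} rests on the Frobenius congruence, used in the manner of \cite{Dobrowolski79}, \cite{Amoroso00} and \cite{David08}. The quotient $f(\zeta X)/f(X)$ in \S\ref{sec3} is the counterpart of Smyth's quotient of a polynomial by its reciprocal. The lower bounds coming from a finite residue field, in \S\ref{sec2} and \S\ref{sec3}, are of the kind found by Bombieri and Zannier \cite{Bombieri01}.
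\end{remark}

\section{The Mahler measure}\label{mahler}

Fix $\lambda\in\bar F$ with $\lambda^{q-1}=-t$, and put
\[
	\eps=\log|\lambda|=\frac1{q-1},\qquad \O=k[[1/t]],\qquad J=\lambda\O.
\]
The compact group $J$ will take the place of the unit circle. Let $\mu$ be its Haar measure of mass one. All integrals below are over $J$ with respect to $\mu$.

We have $C_t(\lambda y)=\lambda t(y-y^q)$, and $y\mapsto y-y^q$ maps $\O$ onto $t^{-1}\O$. Hence $C_t$ is a continuous surjective endomorphism of $J$, and so it preserves $\mu$. Its kernel is $k\lambda$.

\begin{lemma}\label{lemmaG}
For $z\in\bar F_\infty$ the integral $G(z)=\int\log|z-w|\,d\mu(w)$ is finite, and
\[
	G(z)=\lim_{n\to\infty}q^{-n}\log^+|C_{t^n}(z)|.
\]
\end{lemma}

\begin{proof}
The set of $w\in J$ with $|w|\leq q^{-n}|\lambda|$ has measure $q^{-n}$, so $G(0)$ is finite. By translation invariance $G$ is constant on $J$. If $w_0$ is a point of $J$ nearest to $z$, then $|z-w|\geq|w_0-w|$ for all $w\in J$, whence $G(z)\geq G(0)$. Moreover $G(z)=\log|z|$ if $|z|>|\lambda|$, and $G(z)\leq\eps$ otherwise. Thus $G-\log^+|\cdot|$ is bounded.

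Since $C_t$ preserves $\mu$,
\[
	G(C_t(z))=\int\log|C_t(z-w)|\,d\mu(w)
	=\sum_{u\in k\lambda}\int\log|z-w-u|\,d\mu(w)=qG(z).
\]
The formula follows.
\end{proof}

For a non-zero $g\in\bar F_\infty[X]$ define $m(g)=\int\log|g|\,d\mu$.

\begin{proposition}\label{propmahler}
Let $B=k'[t^{1/Q}]$, where $k'/k$ is finite and $Q$ is a power of $p$, and let $g\in B[X]$ be non-zero.
\begin{enumerate}
\item We have $m(g)\geq0$.
\item If $g$ is irreducible in $B[X]$, of degree $d$ and with a root $x$, then $m(g)=d\,\hh(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=c\prod_i(X-x_i)$. Then $m(g)=\log|c|+\sum_iG(x_i)$, and all terms are non-negative. This gives (1).

The ring $B$ is a principal ideal domain, and its fraction field has a single place above $\infty$. In case (2), Gauss's lemma and the product formula therefore show that the finite places contribute $d^{-1}\log|c|$ to $h(x)$. The polynomial $C_{t^n}\in A[X]$ is monic of degree $q^n$, so $\log^+|C_{t^n}(x)|_v=q^n\log^+|x|_v$ at every finite place $v$. Hence
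\[
	d\,h(C_{t^n}(x))=q^n\log|c|+\sum_i\log^+|C_{t^n}(x_i)|.
\]
Divide by $q^n$ and apply Lemma \ref{lemmaG}.
\end{proof}

Say that a polynomial has \emph{class} $i\in\Z/(q-1)$ if all its exponents are congruent to $i$ modulo $q-1$. Every $f\in A[X]$ is uniquely a sum of polynomials $f_i\in A[X]$ of class $i$, its \emph{components}. For $w\in J$ we have $f_i(w)\in\lambda^iF_\infty$. The non-zero values $f_i(w)$ thus have pairwise distinct absolute values, and
\begin{equation}\label{max}
	|f(w)|=\max_i|f_i(w)|\qquad(w\in J).
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

In this section $q>2$.

\subsection{Two components}

For non-zero $U,V\in A[X]$ and $0<\beta<1$ put
\[
	E_\beta(U,V)=m(V)+\int\bigl(\log|U/V|-\beta\bigr)^+\,d\mu.
\]
This is non-negative by Proposition \ref{propmahler}.

\begin{proposition}\label{proptwo}
Let $U,V\in A[X]$ be non-zero of classes $i+s$ and $i$, with $1\leq s\leq q-2$. Put $\beta=s\eps$. Then
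\[
	\int\log\max(|U|,|V|)\,d\mu
	=\beta(1-\beta)+(1-\beta)E_\beta(U,V)+\beta E_{1-\beta}(V,U).
\]
\end{proposition}

\begin{proof}
Put $W=\log|U/V|$. Away from the zeros of $UV$ we have
\[
	\log\max(|U|,|V|)=\beta\log|U|+(1-\beta)\log|V|+(1-\beta)W^++\beta(-W)^+.
\]
On $J$ the function $W$ takes its values in $\beta+\Z$, so either $W\geq\beta$ or $-W\geq1-\beta$. In both cases
\[
	(1-\beta)W^++\beta(-W)^+
	=\beta(1-\beta)+(1-\beta)(W-\beta)^++\beta\bigl(-W-(1-\beta)\bigr)^+.
\]
Integrating gives the result.
\end{proof}

Together with (\ref{max}) this already yields $D\hh(x)\geq(q-2)/(q-1)^2$ for non-reciprocal $x$. To get the exact constant we must find out when $E_\eps(U,V)$ can be small.

\subsection{A congruence modulo $t$}

\begin{lemma}\label{lemmacommute}
Let $R=X\rho(X^{q-1})$ with $\rho\in F(X)$ non-zero. If $R\circ C_t=C_t\circ R$, then $R=C_a$ for some non-zero $a\in A$.
\end{lemma}

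\begin{proof}
The set $P\subset\bar F$ of poles of $R$ satisfies $C_t^{-1}(P)=P$. As $C_t$ is $q$-to-one on $\bar F$, it is empty. So $R$ is a polynomial. It has class $1$, and since $q>2$ it has no constant term.

A polynomial without constant term that commutes with $C_t$ is determined by its linear coefficient. Indeed, if the difference of two of them has lowest term $eX^n$ with $e\neq0$, then $te=t^ne$, so $n=1$.

Write the linear coefficient of $R$ as $b/c$ with $b,c\in A$. By the above, $R\circ C_c=C_b$. Hence $b\neq0$, and $b$ kills $\ker C_c\cong A/cA$. So $a=b/c$ lies in $A$, and the same uniqueness gives $R=C_a$.
\end{proof}

\begin{proposition}\label{propcong}
Let $U,V\in A[X]$ be non-zero of classes $i+1$ and $i$. Then either $U/V=C_a$ for some $a\in A$, or
\[
	E_\eps(U,V)\geq\frac{1-\eps}{q+2}.
\]
\end{proposition}

\begin{proof}
Put $R=U/V$ and consider
\begin{align*}
	N&=(tUV^{q-1}+U^q)\cdot(V\circ C_t)-V^q\cdot(U\circ C_t)\\
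	 &=V^q\cdot(V\circ C_t)\cdot(C_t\circ R-R\circ C_t).
\end{align*}
If $N=0$, then Lemma \ref{lemmacommute} applies. Assume $N\neq0$. Every $g\in A[X]$ satisfies $g\circ C_t\equiv g^q$ modulo $t$. So $N$ lies in $tA[X]$, and $m(N)\geq1$ by Proposition \ref{propmahler}.

For almost all $w\in J$ we have $R(w)\in\lambda F_\infty^\times$, so that
\[
	n(w)=\bigl(\log|R(w)|-\eps\bigr)^+
\]
is a non-negative integer. If $n(w)=0$, then $R(w)\in J$, hence $C_t(R(w))\in J$. If $n(w)\geq1$, then
\[
	\log|C_t(R(w))|=q\log|R(w)|=\eps+1+qn(w).
\]
In both cases $\log|C_t(R(w))|\leq\eps+(q+1)n(w)$. Also $\log|R(C_t(w))|\leq\eps+n(C_t(w))$. Therefore, almost everywhere on $J$,
\[
	\log|C_t\circ R-R\circ C_t|\leq\eps+(q+1)n+n\circ C_t.
\]
Since $C_t$ preserves $\mu$, we conclude that
\[
	1\leq m(N)\leq(q+1)m(V)+\eps+(q+2)\int n\,d\mu\leq\eps+(q+2)E_\eps(U,V).\qedhere
\]
\end{proof}

\subsection{Conclusion}

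\begin{proposition}\label{propsmall}
Let $f\in A[X]$ have at least two non-zero components. If $m(f)<c_q$, then $f=V\cdot(C_a+1)$ with $V\in A[X]$ and $a\in A$ non-zero.
\end{proposition}

\begin{proof}
Let $U$ and $V$ be non-zero components of $f$, of classes $i+s$ and $i$ with $1\leq s\leq q-2$. We claim that one of $U/V$ and $V/U$ is of the form $C_a$. By (\ref{max}), the expression in Proposition \ref{proptwo} is a lower bound for $m(f)$.

If $2\leq s\leq q-3$, then $q\geq5$ and
\[
	m(f)\geq s\eps(1-s\eps)\geq\frac{2(q-3)}{(q-1)^2}.
\]
The right-hand side equals $c_q$ for $q=5$ and exceeds it for $q\geq7$, contrary to the hypothesis. After exchanging $U$ and $V$ if necessary, we may therefore assume $s=1$.

Suppose that the claim fails. If $q\geq4$, then Proposition \ref{propcong} gives
\[
	m(f)\geq\eps(1-\eps)+\frac{(1-\eps)^2}{q+2}
	=\frac{2q(q-2)}{(q+2)(q-1)^2}\geq c_q.
\]
If $q=3$, then $\eps=1-\eps=1/2$, and Proposition \ref{propcong} applies to both $(U,V)$ and $(V,U)$. This gives $m(f)\geq1/4+1/10=c_3$. Either way we have a contradiction, and the claim holds.

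For $a\neq0$ the polynomial $C_a$ has a simple zero at $X=0$. So the orders of vanishing at $0$ of any two non-zero components of $f$ differ by exactly one. Three integers cannot have this property. Hence $f$ has exactly two non-zero components, and they are $V$ and $C_aV$ for suitable $V$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $|w|\neq1$ on $J$, we have
\[
	\hh(1)=m(X-1)=\int\log^+|w|\,d\mu(w)=\Bigl(1-\frac1q\Bigr)\eps=\frac1q.
\]
Let $f$ be irreducible in $A[X]$ with root $x$, so that $m(f)=D\hh(x)$. Its constant term is non-zero and it does not lie in $A[X^{q-1}]$, so it has at least two non-zero components.

Suppose $D\hh(x)<c_q$. By Proposition \ref{propsmall} and irreducibility, $f$ is a constant multiple of $C_b-1$ for some non-zero $b\in A$. Then $C_b(x)=1$ and $D=|b|$, so $D\hh(x)=\hh(1)=1/q$. This proves (2).

Now assume $C_a(x)=1$. Then $D\leq|a|$ and $\hh(x)=1/(q|a|)$, so $D\hh(x)\leq1/q<c_q$. By the previous paragraph $D\hh(x)=1/q$, and hence $D=|a|$. This proves (1).
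\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

Here $q$ is arbitrary.

\begin{lemma}\label{lemmapair}
Let $U,V\in A[X]$ be non-zero, each of a single class, with $U/V\notin F$. Then
\[
	\int\log\max(|U|,|V|)\,d\mu\geq\frac1{q+1}.
\]
\end{lemma}

\begin{proof}
If the classes differ, then $q>2$, and Proposition \ref{proptwo} gives the lower bound $(q-2)/(q-1)^2$. This is at least $1/(q+1)$.

If the classes agree, consider the non-zero polynomial $N=U^qV-UV^q$. For almost all $w\in J$ the point $(U(w):V(w))$ lies in $\mathbf{P}^1(F_\infty)$. Since $u^qv-uv^q\in t^{-1}\O$ for all $u,v\in\O$, we get
\[
	\log|N(w)|\leq(q+1)\log\max(|U(w)|,|V(w)|)-1.
\]
Integrate, and use $m(N)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $B=k'[t^{1/Q}]$ so large that its fraction field contains the coefficients of the minimal polynomial of $x$ over $F'$. Let $g$ be irreducible in $B[X]$ with root $x$. It has degree $D_0$, so $m(g)=D_0\hh(x)$.

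A basis of $B$ over $A$ is formed by the elements $b=\omega t^{j/Q}$, where $\omega$ runs through a basis of $k'$ over $k$ and $0\leq j<Q$. Write
\[
	g=\sum_{b,i}b\,g_{b,i}
\]
with $g_{b,i}\in A[X]$ of class $i$. The numbers $i/(q-1)+j/Q$, for $0\leq i\leq q-2$ and $0\leq j<Q$, are distinct modulo $\Z$. The residues of the $\omega$ are linearly independent over $k$. So the elements $b\lambda^i$ are orthogonal over $F_\infty$, and for $w\in J$
\[
	|g(w)|=\max_{b,i}|b|\,|g_{b,i}(w)|\geq\max_{b,i}|g_{b,i}(w)|.
\]
If the $g_{b,i}$ were all proportional over $F$, then $x$ would be a root of a polynomial of degree $D_0$ over $F$, against the hypothesis. Thus Lemma \ref{lemmapair} applies to two of them, and $m(g)\geq1/(q+1)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

Let $f=\prod_{i=1}^D(X-x_i)$ be the minimal polynomial of $x$ over $K$, and put
\[
	R(X)=f(\zeta X)/f(X).
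\]
Because $\zeta x$ is not conjugate to $x$, the function $R$ is not constant. For the same reason the $x_i$ are not torsion points, since a torsion point $w$ is conjugate to $\zeta w$.

Let $w$ be a torsion point and $v$ an infinite place. With $\sigma$ as in the definition of a conjugation, $f(\zeta w)=\sigma(f(w))$. Hence
\begin{equation}\label{unit}
	|R(w)|_v=1\qquad(v\mid\infty).
\end{equation}
We estimate the average of $h(R(w))$ over $w\in\ker\phi_{t^n}$ from both sides.

\subsection{The upper bound}

\begin{proposition}\label{propupper}
We have
\[
	\limsup_{n\to\infty}\;q^{-rn}\sum_{w\in\ker\phi_{t^n}}h(R(w))\leq D\hh_\phi(x).
\]
\end{proposition}

\begin{proof}
Choose $\gamma\in\bar F$ with $\gamma^{q^r-1}=g_r$. The polynomial $\gamma\phi_t(X/\gamma)$ is monic. By potentially good reduction its coefficients are integral at every finite place $v$. So $|\gamma w|_v\leq1$ for all torsion points $w$.

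It follows that $|\gamma(\zeta w-x_i)|_v$ and $|\gamma(w-x_i)|_v$ are both at most $\max(1,|\gamma x_i|_v)$. Therefore
\begin{equation}\label{local}
	\log^+|R(w)|_v\leq\sum_i\Bigl(\log^+|\gamma x_i|_v-\log|\gamma(x_i-w)|_v\Bigr).
\end{equation}
Put
\[
	y_i=\gamma\phi_{t^n}(x_i)=\prod_{w\in\ker\phi_{t^n}}\gamma(x_i-w).
\]
Then $\log^+|y_i|_v=q^{rn}\log^+|\gamma x_i|_v$ for finite $v$. Sum (\ref{local}) over $w$ and over the finite places. By (\ref{unit}) the infinite places do not contribute to $h(R(w))$, so
\[
	\sum_wh(R(w))\leq\sum_i\sum_{v\nmid\infty}\log^+|1/y_i|_v\leq\sum_ih(y_i).
\]
Finally, $q^{-rn}h(y_i)$ tends to $\hh_\phi(x_i)=\hh_\phi(x)$.
\end{proof}

\subsection{The lower bound}

At an infinite place $v$ of $K$, the module $\phi$ is uniformized by an entire additive function with coefficients in $K_v$. Its kernel $\Lambda$ is a finitely generated $A$-module, algebraic over $K_v$; see \cite[Ch.~4]{Goss96}. The torsion points are the images of the elements of $F\Lambda$, so they all lie in the finite extension $K_v(\Lambda)$.

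Choose a power $Q$ of $q$ such that the residue fields of these finitely many local fields embed in the field with $Q$ elements. Choose $\delta>0$ such that $\log|\cdot|_v\leq-\delta$ on their maximal ideals. Both numbers depend only on $\phi$ and $K$.

\begin{proposition}\label{proplower}
All but finitely many torsion points $w$ satisfy $h(R(w))\geq\delta/(Q-1)$.
\end{proposition}

\begin{proof}
As $R$ is not constant, $z=R(w)^{Q-1}-1$ is non-zero for all but finitely many $w$. By (\ref{unit}) we have $\log|z|_v\leq-\delta$ at every infinite place. These places have total weight one, so
\[
	(Q-1)\,h(R(w))=h(z)=h(1/z)\geq\delta.\qedhere
\]
\end{proof}

\subsection{Conclusion}

Propositions \ref{propupper} and \ref{proplower} give Theorem \ref{thm3}, with $c=\delta/(Q-1)$.

\begin{proof}[Proof of Corollary \ref{cor3}]
The module $\phi$ has good reduction at all finite places. Let $\zeta$ generate $k^\times$. A non-reciprocal $x$ is not conjugate to $\zeta x$, so it suffices to show that $\zeta$ is a conjugation of $\phi$. The places of $\bar F$ above $\infty$ are all conjugate over $F$, so we may work in $\bar F_\infty$.

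Choose $\varpi$ with $\varpi^{q^r-1}=t$. If $|z|>|\varpi|$, then $|\phi_t(z)|=|z|^{q^r}>|z|$. Hence all torsion points satisfy $|w|\leq|\varpi|$. If $|z|<|\varpi|$, then $|\phi_t(z)|=q|z|$.

Let $\sigma\in\Aut(\bar F_\infty/F_\infty)$ act trivially on the residue field and send $\varpi$ to $\zeta\varpi$. Such a $\sigma$ exists because $X^{q^r-1}-t$ is irreducible over the maximal unramified extension of $F_\infty$. For a torsion point $w$ put $e(w)=\sigma(w)-\zeta w$. Since $w/\varpi$ is integral, $|e(w)|<|\varpi|$. Moreover $e(\phi_t(w))=\phi_t(e(w))$. By induction
\[
	q^n|e(w)|=|e(\phi_{t^n}(w))|<|\varpi|
\]
for all $n$, and so $e(w)=0$.
\end{proof}

\end{document}
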